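\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{remark}[dfn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}[1]{\mathrm{TV}^{c}(x,[0,#1])}
\newcommand{\UTV}[1]{\mathrm{UTV}^{c}(x,[0,#1])}
\newcommand{\DTV}[1]{\mathrm{DTV}^{c}(x,[0,#1])}
\newcommand{\ucr}[1]{\mathrm{u}^{y,c}(x,[0,#1])}
\newcommand{\dcr}[1]{\mathrm{d}^{y,c}(x,[0,#1])}
\newcommand{\ncr}[1]{\mathrm{n}^{y,c}(x,[0,#1])}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Hi}{\mathsf{H}}

\title{Occupation measures of c\`adl\`ag paths as limits of normalized
numbers of interval crossings: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

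\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bednorz, Das and {\L}ochowski: if the
normalized truncated variation of a c\`adl\`ag path converges, then its
normalized numbers of interval crossings converge weakly to an occupation
measure.

The proof rests on two counting lemmas and uses neither the Skorokhod problem
nor a change of variable formula. It includes a short proof of the Banach
indicatrix theorem for the truncated variation.
\end{abstract}

\section{Introduction}

This note concerns the number of times a real c\`adl\`ag path $x$ crosses an
interval $[y-c/2,y+c/2]$, viewed as a density in the variable $y$, and the
behaviour of this density as $c\downarrow0$.

Recovering Brownian local time from such numbers is an idea of L\'evy. For
continuous semimartingales see \cite[Chapt.~VI]{RY}, for c\`adl\`ag
semimartingales \cite{LOPS}, and for fractional Brownian motions \cite{DLMP}.
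Bednorz, Das and {\L}ochowski \cite[Theorem~2.2]{BDL} found a deterministic
result of this kind, which they applied to self-similar processes with
stationary increments. It says that convergence of the normalized truncated
variation of $x$ to a function $\zeta$ forces weak convergence of the
normalized crossing densities to the occupation measure of $s\mapsto x_{s-}$
with respect to $\mathrm{d}\zeta$.

Their proof, the only one known to us, replaces $x$ by a piecewise monotone
path $x^c$ obtained from the Skorokhod problem on $[-c/2,c/2]$. Results of
\cite{LG14,LG15} compare the crossings and variations of $x^c$ with those of
$x$. A change of variable formula with jump terms is then proved and applied
to $x^c$, the large and the small jumps are estimated separately, and the
remaining integral is compared with a Riemann sum.

We keep only the Riemann sum, and compare it directly with the crossing
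numbers of $x$. The point is that while $x$ stays near a value $z$, it can
complete at most one upcrossing and one downcrossing of an interval centred
away from $z$. Hence the mass gained by the crossing density during that time
lies near $z$, up to an amount bounded independently of $c$. The total mass of
the density is the truncated variation, by {\L}ochowski's generalization of
the Banach indicatrix theorem \cite[Theorem~1]{L17}.

We prove the latter identity as well, since its proof in \cite{L17} again
constructs a regularized path and relies on \cite{LG15}. As in \cite{L17}, we
reduce it to finite sequences. We then take a shortest subsequence with the
same crossing numbers and observe that it makes every crossing in one step.
Deleting small oscillations is a familiar idea from rainflow counting in
fatigue analysis \cite{Ry,BDK} and from the trimming of the tree of a path
\cite{Pi}, but no result of these papers is needed. Apart from basic measure
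theory, we use only the fact that a c\`adl\`ag path can be cut into finitely
many pieces of small oscillation.

\medskip
\noindent\textbf{Preview.} The theorem is stated in Section~\ref{sec:main}.
Section~\ref{sec:aux} contains the two counting lemmas (Lemmas~\ref{lem:side}
and~\ref{lem:delete}) and the indicatrix identity. The theorem is proved in
Section~\ref{sec:proof}. Section~\ref{sec:related} shows that the same proof
covers limits $\zeta$ which are not right-continuous.

\section{Main result}\label{sec:main}

We first recall the quantities appearing in the statement. Throughout,
$x:[0,+\infty)\to\R$ is c\`adl\`ag, $c>0$ and $t\ge0$.

\begin{dfn}\label{def:tv}
The truncated variation of $x$ on $[0,t]$ is
\[
\TV{t}:=\sup_{k\ge0}\ \sup_{0\le r_0<\dots<r_k\le t}\
\sum_{j=1}^k\bigl(|x_{r_j}-x_{r_{j-1}}|-c\bigr)_+ .
\]
Replacing $|x_{r_j}-x_{r_{j-1}}|$ by $x_{r_j}-x_{r_{j-1}}$ gives the upward
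truncated variation $\UTV{t}$, and replacing it by $x_{r_{j-1}}-x_{r_j}$ gives
the downward truncated variation $\DTV{t}$.
\end{dfn}

We write $\ucr{t}$ and $\dcr{t}$ for the numbers of upcrossings and
downcrossings of $[y-c/2,y+c/2]$ up to time $t$, and $\ncr{t}$ for their sum.
The endpoint conventions are those of \cite{BDL}, see
Definition~\ref{def:cross}.

\begin{theorem}[Bednorz, Das, {\L}ochowski]\label{thm:main}
Let $x,\zeta:[0,+\infty)\to\R$ be c\`adl\`ag and let
$\varphi:(0,+\infty)\to[0,+\infty)$ satisfy $\varphi(c)\to0$ as
$c\downarrow0$. The following conditions, with limits taken as $c\downarrow0$,
are equivalent:
\begin{align}
\varphi(c)\,\TV{t}&\to\zeta_t\quad\text{for all }t\ge0,\label{eq:tv}\\
2\varphi(c)\,\UTV{t}&\to\zeta_t\quad\text{for all }t\ge0,\label{eq:utv}\\
2\varphi(c)\,\DTV{t}&\to\zeta_t\quad\text{for all }t\ge0.\label{eq:dtv}
\end{align}
If they hold, then $\zeta$ is non-negative and non-decreasing, and for every
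continuous $g:\R\to\R$ and every $t\ge0$,
\begin{equation}\label{eq:main}
\varphi(c)\int_\R\ncr{t}\,g(y)\dd y\ \to\ \int_{(0,t]}g(x_{s-})\dd\zeta_s .
\end{equation}
The same is true with $2\mathrm{u}^{y,c}$ or $2\mathrm{d}^{y,c}$ in place of
$\mathrm{n}^{y,c}$. For continuous $\zeta$, all three versions of
\eqref{eq:main} hold uniformly for $t$ in compact sets.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

\begin{remark}
All estimates below are made for a fixed $c$. The proof therefore also applies
when the limits in \eqref{eq:tv}--\eqref{eq:main} are taken along a given
sequence of positive numbers $c_n\to0$, as in the probabilistic applications
in \cite{BDL}.
\end{remark}

\section{Notation, definitions and auxiliary results}\label{sec:aux}

\textit{Notation.} We put $M_T:=\sup_{0\le s\le T}|x_s|$ and
$\inf\emptyset:=+\infty$. We use the following standard property of
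c\`adl\`ag paths \cite[Sect.~12, Lemma~1]{Bi}: for all $T,\delta>0$ there are
times $0=t_0<\dots<t_m=T$ such that
\begin{equation}\label{eq:partition}
|x_r-x_s|\le\delta\qquad\text{for } r,s\in[t_{i-1},t_i),\quad i=1,\dots,m.
\end{equation}
In particular, $M_T<+\infty$.

\subsection{Numbers of interval crossings}

\begin{dfn}\label{def:cross}
For $y\in\R$ let $\sigma_0:=0$ and, for $j\ge0$,
\[
\rho_j:=\inf\{r:\sigma_j\le r\le t,\ x_r\ge y+c/2\},\qquad
\sigma_{j+1}:=\inf\{r:\rho_j\le r\le t,\ x_r<y-c/2\}.
\]
Set $\dcr{t}:=\sup\{k:\sigma_k\le t\}$,
$\ucr{t}:=\mathrm{d}^{-y,c}(-x,[0,t])$ and
$\mathrm{n}^{y,c}:=\mathrm{u}^{y,c}+\mathrm{d}^{y,c}$.
\end{dfn}

We work with the usual reformulation in terms of pairs of times (compare
\cite[Sect.~2]{HMLZ}): $\dcr{t}\ge k$ if and only if there are times
$0\le a_1<b_1<\dots<a_k<b_k\le t$ with
\begin{equation}\label{eq:down}
x_{a_j}\ge y+c/2,\qquad x_{b_j}<y-c/2\qquad(j=1,\dots,k).
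\end{equation}
Indeed, given such times, induction gives $\rho_{j-1}\le a_j$ and
$\sigma_j\le b_j$. Conversely, let $\sigma_k\le t$. By right-continuity,
$x\ge y+c/2$ at each finite $\rho_j$ and $x\le y-c/2$ at
$\sigma_1,\dots,\sigma_k$, so $\rho_{j-1}<\sigma_j<\rho_j$ for $1\le j\le k$.
Take $a_j=\rho_{j-1}$ and, using the definition of $\sigma_j$, take
$b_j\in[\sigma_j,\rho_j)\cap[0,t]$ with $x_{b_j}<y-c/2$. For upcrossings the
corresponding condition is
\begin{equation}\label{eq:up}
x_{a_j}\le y-c/2,\qquad x_{b_j}>y+c/2\qquad(j=1,\dots,k).
\end{equation}

It follows that for $t\le T$ both numbers vanish when $|y|>M_T$. They are also
bounded in $y$, because each of the disjoint intervals $(a_j,b_j]$ contains a
point of a partition satisfying \eqref{eq:partition} with $\delta=c$.

\begin{lem}\label{lem:side}
Let $0\le s\le t$. If $x\ge y$ on $(s,t)$, or $x\le y$ on $(s,t)$, then
\[
\ucr{t}\le\ucr{s}+1\quad\text{and}\quad\dcr{t}\le\dcr{s}+1.
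\]
\end{lem}

\begin{proof}
Take $k\ge2$ pairs of times as in \eqref{eq:down} or \eqref{eq:up}. The values
of $x$ at $b_{k-1}$ and $a_k$ lie strictly on opposite sides of $y$, and
$b_{k-1}<a_k<t$. Hence $b_{k-1}\le s$, so the first $k-1$ pairs lie in
$[0,s]$.
\end{proof}

\subsection{Crossings along a finite set of times}

Let $F=\{r_0<\dots<r_k\}$ be a finite set of times and let $y\in\R$. Reading
$F$ from left to right, write the letter $\Lo$ if $x_r<y-c/2$, the letter
$\Hi$ if $x_r>y+c/2$, and nothing otherwise. We call the result the \emph{word
of $F$ at level $y$}. Let $u_F(y)$ and $d_F(y)$ be the numbers of occurrences
of $\Lo\Hi$ and of $\Hi\Lo$, respectively, as adjacent letters of this word.
Equivalently, $u_F(y)$ is the largest $p$ such that $(\Lo\Hi)^p$ is a
subsequence of the word, and similarly for $d_F(y)$. Thus $u_F$ and $d_F$ are
step functions of $y$, they increase with $F$, and $|u_F-d_F|\le1$.

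The occurrences produced by two \emph{consecutive} times of $F$ are counted by
\begin{align*}
u^*_F(y)&:=\#\{j:\ x_{r_{j-1}}+c/2<y<x_{r_j}-c/2\}\ \le\ u_F(y),\\
d^*_F(y)&:=\#\{j:\ x_{r_j}+c/2<y<x_{r_{j-1}}-c/2\}\ \le\ d_F(y).
\end{align*}
The integrals over $\R$ of $u_F^*+d_F^*$, $u^*_F$ and $d^*_F$ are exactly the
three sums in Definition~\ref{def:tv}.

\begin{lem}\label{lem:delete}
Every finite set of times $F$ has a subset $G$ such that $u^*_G=u_F$ and
$d^*_G=d_F$ on $\R$.
\end{lem}

\begin{proof}
Let $G\subseteq F$ be a smallest set with $u_G=u_F$ and $d_G=d_F$ on $\R$.
Suppose that the times $a<b$ of $G$ produce an occurrence of $\Lo\Hi$ or
$\Hi\Lo$ at some level $y$. It suffices to show that $B:=G\cap(a,b)$ is empty.

The times in $B$ produce no letters at level $y$, so the values of $x$ on $B$
lie in $[y-c/2,y+c/2]$. Thus they differ from one another by at most $c$, and
they lie between $x_a$ and $x_b$. Now consider the word of $G$ at an arbitrary
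level $y'$. By the first property, $B$ does not produce both $\Lo$ and $\Hi$.
By the second, a letter produced by $B$ is also produced by $a$ or by $b$.
Removing $B$ can therefore only shorten a run of equal letters, without erasing
that run, and this changes neither $u_G(y')$ nor $d_G(y')$. By minimality,
$B=\emptyset$.
\end{proof}

\subsection{Truncated variation as the integral of the numbers of crossings}

Up to the endpoint conventions, the three identities below are those of
\cite[Theorem~1]{L17}.

\begin{prop}\label{prop:ind}
The functions $u(y):=\ucr{t}$ and $d(y):=\dcr{t}$ are Borel, $|u-d|\le1$
outside a countable set, and
\[
\int_\R u=\UTV{t},\qquad\int_\R d=\DTV{t},\qquad\int_\R(u+d)=\TV{t}.
\]
\end{prop}

\begin{proof}
In each non-empty set $I=(p,q)\cap[0,t]$ with $p,q$ rational, choose two
sequences along which $x$ tends to $\inf_Ix$ and to $\sup_Ix$, taking a
constant sequence whenever the bound is attained. Let $S$ be the countable set
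of all chosen times. Every neighbourhood of a time $r\in[0,t]$ then contains
$r',r''\in S$ with $x_{r'}\le x_r\le x_{r''}$. So the times in \eqref{eq:down}
and \eqref{eq:up} can be moved into $S$, keeping their order and the
inequalities. If $y$ is outside the countable set $E:=\{x_r\pm c/2:r\in S\}$,
all these inequalities are then strict. Hence, for finite sets $F_n$
increasing to $S$,
\[
u_{F_n}\uparrow u\quad\text{and}\quad d_{F_n}\uparrow d
\qquad\text{on }\R\setminus E.
\]
This gives the first two assertions.

Let $G_n\subseteq F_n$ be given by Lemma~\ref{lem:delete}. By monotone
convergence,
\[
\int_\R(u+d)=\lim_{n\to+\infty}\int_\R(u^*_{G_n}+d^*_{G_n})\le\TV{t}.
\]
The opposite inequality holds because $u_F^*\le u$ and $d^*_F\le d$ for every
finite $F\subseteq[0,t]$. The same argument applies to $u$ alone and to $d$
alone.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

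Fix $T>0$ and write $M:=M_T$. For $t\in[0,T]$ let $N^c_t(y)$ stand for one of
$\ncr{t}$, $2\ucr{t}$, $2\dcr{t}$, and put
\[
V^c_t:=\int_\R N^c_t(y)\dd y=\int_{-M}^MN^c_t(y)\dd y<+\infty .
\]
Both $N^c_t(y)$ and $V^c_t$ are non-decreasing in $t$ and vanish at $t=0$. By
Proposition~\ref{prop:ind}, the three choices of $V^c_t$ are $\TV{t}$,
$2\UTV{t}$ and $2\DTV{t}$, and they differ from one another by at most $4M$.
Since $\varphi(c)\to0$ and $T$ is arbitrary, conditions
\eqref{eq:tv}--\eqref{eq:dtv} are equivalent. Assume that they hold, so that
\[
e_c(t):=|\varphi(c)V^c_t-\zeta_t|\to0\qquad\text{for every }t\in[0,T].
\]
Then $\zeta_0=0$ and $\zeta$ is non-decreasing, hence non-negative.

Let $K:=\max_{[-M,M]}|g|$ and $\varepsilon>0$. Choose $\delta>0$ such that
$|g(y)-g(z)|\le\varepsilon$ whenever $y,z\in[-M,M]$ and $|y-z|\le\delta$, and
take $t_0,\dots,t_m$ as in \eqref{eq:partition}. These choices do not depend
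on $c$. Put $z_i:=x_{t_{i-1}}$. Given $t\in[0,T]$ and a function $f$ of time,
write $\Delta_if:=f_{t_i\wedge t}-f_{t_{i-1}\wedge t}$.

If $|y-z_i|>\delta$, then $x$ stays on one side of $y$ during $(t_{i-1},t_i)$,
so $\Delta_iN^c(y)\le2$ by Lemma~\ref{lem:side}. Together with the choice of
$\delta$, this shows that for every $y\in[-M,M]$,
\[
|g(y)-g(z_i)|\,\Delta_iN^c(y)\le\varepsilon\,\Delta_iN^c(y)+4K .
\]
Summing over $i$ and integrating over $[-M,M]$, we get
\begin{equation}\label{eq:space}
\Bigl|\int_\R N^c_t(y)g(y)\dd y-\sum_{i=1}^mg(z_i)\,\Delta_iV^c\Bigr|
\le\varepsilon V^c_T+8mKM .
\end{equation}
Next, $|x_{s-}-z_i|\le\delta$ for $s\in(t_{i-1},t_i]$, and therefore
\begin{equation}\label{eq:time}
\Bigl|\int_{(0,t]}g(x_{s-})\dd\zeta_s-\sum_{i=1}^mg(z_i)\,\Delta_i\zeta\Bigr|
\le\varepsilon\zeta_T .
\end{equation}
Multiplying \eqref{eq:space} by $\varphi(c)$ and comparing with
\eqref{eq:time}, we obtain
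\begin{multline}\label{eq:final}
\Bigl|\varphi(c)\int_\R N^c_t(y)g(y)\dd y
-\int_{(0,t]}g(x_{s-})\dd\zeta_s\Bigr|\\
\le\varepsilon\bigl(\varphi(c)V^c_T+\zeta_T\bigr)+8mKM\varphi(c)
+2K\sum_{i=1}^me_c(t_i\wedge t).
\end{multline}
As $c\downarrow0$, the right side tends to $2\varepsilon\zeta_T$. Since
$\varepsilon$ is arbitrary, all three versions of \eqref{eq:main} follow.

Finally, let $\zeta$ be continuous. Then $e_c\to0$ uniformly on $[0,T]$, by
P\'olya's classical argument: given $\eta>0$, choose $0=s_0<\dots<s_l=T$ with
$\zeta_{s_j}-\zeta_{s_{j-1}}\le\eta$, and note that monotonicity gives
$\sup_{[0,T]}e_c\le\eta+\max_je_c(s_j)$. So the right side of \eqref{eq:final}
tends to $2\varepsilon\zeta_T$ uniformly in $t\in[0,T]$, which proves the last
assertion.\hfill$\square$

\section{A related result and an example}\label{sec:related}

Right-continuity of $\zeta$ entered the proof only through \eqref{eq:time}.
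Without it the limit still exists, and a jump of $\zeta$ immediately after
time $s$ is charged to the value $x_s$.

\begin{fact}\label{fact:general}
Let $x$ and $\varphi$ be as in Theorem~\ref{thm:main}, and let \eqref{eq:tv}
hold for an arbitrary function $\zeta:[0,+\infty)\to\R$. Put
$\tilde\zeta_t:=\zeta_t-\sum_{0\le s<t}(\zeta_{s+}-\zeta_s)$. Then all three
versions of \eqref{eq:main} hold with the limit
\begin{equation}\label{eq:general}
\int_{(0,t]}g(x_{s-})\dd\tilde\zeta_s
+\sum_{0\le s<t}g(x_s)(\zeta_{s+}-\zeta_s).
\end{equation}
\end{fact}

\begin{proof}
As before, $\zeta$ is non-decreasing. For $s<t$ we have
$0\le\tilde\zeta_t-\tilde\zeta_s\le\zeta_t-\zeta_{s+}$, so $\tilde\zeta$ is
non-decreasing and right-continuous. In the notation of
Section~\ref{sec:proof},
\[
\Delta_i\zeta=\Delta_i\tilde\zeta
+\sum_{t_{i-1}\wedge t\le s<t_i\wedge t}(\zeta_{s+}-\zeta_s).
\]
Since also $|x_s-z_i|\le\delta$ for $s\in[t_{i-1},t_i)$, estimate
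\eqref{eq:time} holds with \eqref{eq:general} in place of the integral. The
rest of the proof is unchanged.
\end{proof}

\noindent\textbf{Example.} Such limits $\zeta$ occur even for continuous
paths, as the following variant of \cite[Example~1]{BDL} shows. Let $x_0=0$,
$x_s=s\sin(1/s)$ for $s>0$, and $\varphi(c):=1/(1+\TV{1})$. The total
variation of $x$ on $[0,1]$ is infinite, so $\varphi(c)\to0$. For $0<s<t$, the
difference $\TV{t}-\TV{s}$ is at most the total variation of $x$ on $[s,t]$,
which is finite. Hence \eqref{eq:tv} holds with
$\zeta=\mathbf{1}_{(0,+\infty)}$. By Fact~\ref{fact:general}, for every $t>0$
the measures $\varphi(c)\ncr{t}\dd y$ converge weakly to the unit mass at $0$.

\end{document}
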